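# Relaxions with a general backreaction at the HL-LHC and lepton colliders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a collider no-lose bound for the relaxion $\phi$ from the requirement that the Higgs vacuum expectation value is what stops it. Existing limits assume a one-term backreaction. We include the Higgs-independent barrier and determine the exact range of the $h\phi\phi$ coupling, both for sinusoidal barriers and for barriers of arbitrary shape. The decay $h\to\phi\phi$ can vanish, but only if the relaxion-Higgs mixing exceeds a calculable minimum. For a decay constant above 1 TeV and a sinusoidal Higgs-independent force of up to 90% of the rolling force, LHC data exclude masses from 23 GeV to $m_h/2$. A Higgs factory with TeraZ reaches 9.5 GeV, or 7.3 GeV with prompt $4\tau$ decays. For any shape with cubic couplings below 1 GeV, the present and future limits are 27 and 14.5 GeV. We also replace the order-of-magnitude lower limits on the mixing by an exact relation.

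## 1 Introduction

Fourteen years of Higgs measurements at the Large Hadron Collider (LHC) agree with the Standard Model (SM), and no partner states protecting the Higgs mass have been seen. This has raised interest in solutions of the hierarchy problem whose only low-energy remnant is a light, feebly coupled scalar. The relaxion [1] is a leading example. It scans the Higgs mass in the early universe and is stopped by a barrier, the backreaction, which grows with the Higgs vacuum expectation value (vev).

The same barrier makes the relaxion visible. It mixes $\phi$ with the Higgs by an angle $\theta$ [2, 3] and induces the decay $h\to\phi\phi$ [2]. Frugiuele, Fuchs, Perez and Schlaffer [4] used these effects to map the collider reach. They found sensitivity to masses above about 20 GeV at the High-Luminosity (HL)-LHC and above about 10 GeV at lepton colliders, and placed the physical region at $\sin\theta\le 2m_\phi/v$. Ref. [5] later showed that larger mixing is possible and that the mixing is also bounded from below.

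The most complete collider analysis known to us is Ref. [6]. It obtains the triple coupling

$$c_{h\phi\phi}\simeq \frac{m_\phi^2}{v}+\frac32\,\frac{m_h^2}{v}\sin^2\theta \tag{1.1}$$

and excludes $m_\phi\gtrsim18$ GeV inside a band of mixing angles whose edges are known up to order-one factors. Its projections reach 10 GeV with multi-parameter Higgs coupling fits, and lower masses with a one-parameter fit.

Eq. (1.1) holds if the whole barrier is one term proportional to $H^\dagger H\cos(\phi/f)$. This form is not stable under quantum corrections, because closing the Higgs loop generates a barrier that is independent of the vev [1, 7]. Such a term appears in Refs. [3, 8], but to our knowledge its effect on the $h\to\phi\phi$ limits has not been derived. It contributes to the mass without a matching contribution to the triple coupling, and so breaks the link on which those limits rest.

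In this paper we replace that link by an inequality that follows from the mechanism itself. Before electroweak symmetry breaking the force on the relaxion must never vanish. A positive force cannot be small and steep at the same point. In the vacuum, its size is measured by the mixing angle, and its slope is the part of the mass that $h\to\phi\phi$ does not see. A heavy relaxion therefore cannot hide from both probes. The argument holds in every local minimum and needs no estimate of the stopping point.

In Sect. 2 we derive the allowed range of the triple coupling and the minimal mixing angle. Sect. 3 applies the result to present data and Sect. 4 to future colliders. We conclude in Sect. 5.

## 2 Relaxion phenomenology with a general backreaction

We consider the potential

$$V(H,\phi)=V_0(\phi)+U(\phi)\,H^\dagger H+\lambda\,(H^\dagger H)^2 , \tag{2.1}$$

where $V_0$ and $U$ are each the sum of a linear and a periodic function. It contains the models of Refs. [4–6]. As in those references, we work at tree level with canonical kinetic terms. We take $v=246$ GeV, $m_h=125$ GeV and $m_\phi<m_h$.

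Let the relaxion roll towards larger $\phi$. A friction-dominated field stops at the first zero of the force acting on it. Since this must not happen while $H=0$, and since $V_0'$ is periodic, we require

$$p(\phi)\equiv-V_0'(\phi)>0\qquad\text{for all }\phi . \tag{2.2}$$

Some condition of this kind is necessary. If $V_0$ had a minimum, a constant $U$ would give any mass with no coupling to the Higgs. Models that end with large Higgs-independent barriers [7, 9] are therefore outside our scope.

### 2.1 Relevant parameters

With $H^\dagger H=h^2/2$, a vacuum at $(h,\phi)=(v,\phi_0)$ satisfies

$$U=-\lambda v^2,\qquad p=\tfrac12v^2U' . \tag{2.3}$$

The mass eigenstates point along $(c_\theta,s_\theta)$ and $(-s_\theta,c_\theta)$, where $s_\theta=\sin\theta$ and $c_\theta=\cos\theta$. The entries of the mass matrix are

$$\begin{aligned}
A&\equiv V_{hh}=2\lambda v^2=m_h^2c_\theta^2+m_\phi^2s_\theta^2,\\
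B&\equiv V_{h\phi}=vU'=(m_h^2-m_\phi^2)\,s_\theta c_\theta,\\
C&\equiv V_{\phi\phi}=V_0''+\tfrac12v^2U''=m_h^2s_\theta^2+m_\phi^2c_\theta^2 .
\end{aligned}\tag{2.4}$$

Hence the force that the Higgs has to balance is fixed by observables,

$$p(\phi_0)=\tfrac12\,vB . \tag{2.5}$$

In particular $s_\theta>0$ and $B\le m_h^2s_\theta$. In Sects. 2.3 and 2.4 we take $s_\theta^2\le1/7$, which is implied by the data used in Sect. 3.

### 2.2 The triple scalar coupling

The third derivatives of Eq. (2.1) in the vacuum are

$$V_{hhh}=\frac{3A}{v},\qquad V_{hh\phi}=\frac Bv,\qquad V_{h\phi\phi}=\frac{2(C-V_0'')}{v},\qquad V_{\phi\phi\phi}\equiv T .$$

Projecting on the mass eigenstates gives the coefficient of $h\phi^2$ in the potential,

$$2c_{h\phi\phi}=V_{hhh}\,c_\theta s_\theta^2+V_{hh\phi}\,(s_\theta^3-2c_\theta^2s_\theta)+V_{h\phi\phi}\,(c_\theta^3-2c_\theta s_\theta^2)+T\,c_\theta^2s_\theta .$$

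We define $G\equiv v\,c_{h\phi\phi}/c_\theta$ and insert Eq. (2.4). To all orders in the mixing,

$$G=G_0-(1-3s_\theta^2)\,V_0''+\tfrac12\,v\,s_\theta c_\theta\,T , \tag{2.6}$$

$$G_0\equiv m_\phi^2\,(1-3s_\theta^2c_\theta^2)+\tfrac32\,m_h^2s_\theta^2\,(1-2s_\theta^2). \tag{2.7}$$

The term $G_0$ reproduces Eq. (1.1) at small mixing. The remaining task is to control $V_0''$.

### 2.3 Barriers of arbitrary shape

Suppose only that the cubic couplings are bounded,

$$|V_0'''(\phi)|\le T_*\ \text{ for all }\phi,\qquad |T|\le T_* . \tag{2.8}$$

By Bernstein's inequality, a periodic barrier of amplitude $\Lambda_{\rm br}^4$ with wave numbers up to $1/f$ has a third derivative of at most $\Lambda_{\rm br}^4/f^3$. Our benchmark $T_*=1$ GeV thus covers the range $\Lambda_{\rm br}\le174$ GeV, $f\ge1$ TeV used in Ref. [5].

Taylor's theorem and Eq. (2.2) give, for every $\delta$,

$$0<p(\phi_0+\delta)\le p(\phi_0)-V_0''\,\delta+\tfrac12T_*\delta^2 .$$

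Choosing $\delta=V_0''/T_*$ yields Glaeser's inequality [10], which by Eq. (2.5) reads

$$(V_0'')^2<2T_*\,p(\phi_0)=T_*\,vB . \tag{2.9}$$

Eq. (2.6) then confines the coupling to the interval

$$\boxed{\;|G-G_0|<(1-3s_\theta^2)\sqrt{T_*\,vB}+\tfrac12\,v\,s_\theta c_\theta\,T_*\;}\tag{2.10}$$

This interval cannot be narrowed. Given $m_\phi$ and $\theta$, choose any $V_0''$ obeying Eq. (2.9) and any $|T|\le T_*$. The parabola $p=\frac12vB-V_0''\delta+\frac12T_*\delta^2$ is positive, and it can be continued periodically by parabolic arcs of curvature $\mp T_*$. Eqs. (2.3) and (2.4) and the value of $T$ then fix $\lambda$ and the first four Taylor coefficients of $U$, which are otherwise free. The resulting potential has a local minimum with the prescribed parameters.

To obtain a mass bound, we use $G_0<|G|+(\text{right-hand side of Eq. (2.10)})$ and divide by $D\equiv1-3s_\theta^2c_\theta^2$. Since $D\ge1-3s_\theta^2$, and $D\le1-2s_\theta^2$ for $c_\theta^2\ge2/3$, we find

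$$\boxed{\;m_\phi^2\le\frac{|G|}{1-3s_\theta^2}+Y(s_\theta)\;}\tag{2.11}$$

with

$$Y=m_h\sqrt{T_*\,v\,s_\theta}+\frac{v\,T_*\,s_\theta}{2(1-3s_\theta^2)}-\frac32\,m_h^2s_\theta^2 . \tag{2.12}$$

This is the no-lose bound. Its right-hand side vanishes when both the triple coupling and the mixing vanish. No minimal margin in Eq. (2.2) has been assumed.

### 2.4 Sinusoidal barriers

For a single harmonic, the most general potential is

$$V_0=-a\phi+\Lambda_0^4\cos\!\Big(\frac\phi f+\alpha\Big),\qquad U=U_0-b\phi-M^2\cos\frac\phi f , \tag{2.13}$$

with $a,b>0$ and an arbitrary relative phase $\alpha$. In the usual notation $a=rg\Lambda^3$ and $b=g\Lambda$, where $\Lambda$ is the cutoff. We define

$$\kappa=\frac{\Lambda_0^4}{af},\qquad \gamma=\frac1{\sqrt{1-\kappa^2}},\qquad K=\kappa\gamma,\qquad \epsilon=\frac v{2f},\qquad \eta=\frac{bv^2}{2a}=\frac{v^2}{2r\Lambda^2}.$$

The force is $p=a[1+\kappa\sin(\phi/f+\alpha)]$, so Eq. (2.2) means $\kappa<1$. Refs. [4–6] treat $\kappa=0$. Here no upper limit on $M$ or $\Lambda_0$ is needed.

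Let $k=fp'/p$ and $z=a/p$. They satisfy $k^2+(1-z)^2=\kappa^2z^2$. As $\alpha$ varies, they trace the ellipse

$$k=K\cos\psi,\qquad z=\gamma^2+K\gamma\sin\psi ,$$

on which $|k|\le K$ and $z\le1/(1-\kappa)$. From Eq. (2.5) we have $V_0''=-k\,\epsilon B$. Using $f^2V_0'''=p-a$, $f^2U'''=-(U'+b)$ and Eq. (2.3), we also have $T=-a(1+\eta)/f^2=-(1+\eta)\,z\,\epsilon B/f$. Eq. (2.6) becomes

$$G=G_0+\epsilon B\left[(1-3s_\theta^2)\,k-(1+\eta)\,\epsilon\,s_\theta c_\theta\,z\right]. \tag{2.14}$$

The bracket is linear in $\cos\psi$ and $\sin\psi$. With $\bar G\equiv G_0-(1+\eta)\gamma^2\epsilon^2s_\theta c_\theta B$, the allowed range is therefore

$$\boxed{\;|G-\bar G|\le K\epsilon B\sqrt{(1-3s_\theta^2)^2+(1+\eta)^2\gamma^2\epsilon^2s_\theta^2c_\theta^2}\;}\tag{2.15}$$

Every value in this range occurs. Given $m_\phi,\theta,f,\eta,\kappa$ and $\psi$, Eqs. (2.4) and (2.5) fix $\lambda$ and $p$, and then $a=zp$ and $b=2\eta a/v^2$. The values $U'=B/v$ and $U''=2(C-V_0'')/v^2$ fix $M$ and $\phi_0/f$. Finally $(k,z)$ fixes $\alpha$, and Eq. (2.3) fixes $U_0$.

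For the mass bound, let $\omega=(1+\eta)\epsilon^2/(1-\kappa)$. Eq. (2.14) implies

$$D\,m_\phi^2\le|G|+m_h^2\left[(1-3s_\theta^2)K\epsilon s_\theta-\big(\tfrac32-3s_\theta^2-\omega\big)s_\theta^2\right].$$

We have $\frac32-3s_\theta^2-\omega\ge(\frac32-\omega)D$ whenever $(\frac32-\omega)c_\theta^2\ge1$. This holds for $\omega\le1/3$ and $s_\theta^2\le1/7$. Dividing by $D$ gives Eq. (2.11) again, now with

$$Y=m_h^2\left[K\epsilon\,s_\theta-\big(\tfrac32-\omega\big)s_\theta^2\right]\le\frac{K^2\epsilon^2m_h^2}{6-4\omega}. \tag{2.16}$$

**Blind spot.** The interval (2.15) can contain zero. Take $f=1$ TeV, $\eta=0.03$, $\kappa=0.9$, $m_\phi=12$ GeV and $s_\theta=0.06$. Then $G_0=226\ {\rm GeV}^2$, while $G$ ranges from $-11$ to $455\ {\rm GeV}^2$. Eq. (1.1) predicts a branching ratio of 6% at this point, yet for a suitable phase the decay is absent. No search for $h\to\phi\phi$ can exclude this relaxion, although it is heavier than the 10 GeV reach of Ref. [6].

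The blind spot is limited, however. By Eqs. (2.11) and (2.16), $G=0$ requires

$$s_\theta\ge\frac{m_\phi^2}{K\epsilon\,m_h^2}. \tag{2.17}$$

### 2.5 The physical parameter region

The bounds above hold in any minimum. They can be supplemented by a lower limit on the mixing if we specify how far the relaxion has moved past the point where minima first form. We continue with the potential (2.13).

Write $x=\phi/f$ modulo $2\pi$. By Eq. (2.3), all stationary points with broken symmetry lie on the curve $h^2=u^2(x)\equiv2p/U'$, whatever the scanned Higgs mass is. On this curve define

$$t=f\,\frac{U''}{U'}-k=-\frac{d\ln u^2}{dx},\qquad q=\frac{fU'}{\lambda u^2}=\frac{2fp}{\lambda u^4}.$$

In our vacuum $t=C/(\epsilon B)$ and $q=B/(\epsilon A)$. The condition $AC>B^2$ for a minimum is $t>q$, and the same holds at every point of the curve.

Now increase $x$ from its vacuum value. While $t>q$, the vev $u$ decreases. So does $\lambda u^2+U$ at fixed $U_0$, whose derivative is $-\lambda u^2(t-q)$. Hence we are following the minimum to earlier stages of the scan. Since $t\to-\infty$ at the next zero of $U'$, there is a first point with $t=q\equiv q_1$. This is the inflection point at which the minimum is born, cf. Ref. [5]. We call the vev there $v_1$ and define the overshoot

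$$R\equiv v^2/v_1^2>1 .$$

The onset of trapping sets the weak scale only if $R$ is of order one.

Differentiation gives

$$\frac{dk}{dx}=z-1-k^2,\qquad \frac{d(t+k)}{dx}=-1-\frac b{U'}-(t+k)^2,\qquad \frac{d\ln q}{dx}=k+2t .$$

In terms of $\rho=u^2/v_1^2\in[1,R]$, with $d\rho/dx=-\rho t$ and $b/U'=\eta z\rho/R$, these become

$$\rho\frac{dt}{d\rho}=t+2k+\frac zt\Big(1+\frac{\eta\rho}R\Big),\qquad \rho\frac{dq}{d\rho}=-2q-\frac{kq}t . \tag{2.18}$$

**One-term backreaction.** For $\kappa=0$ we have $k=0$ and $z=1$. Then $\rho^2q$ is constant and $d(t^2/\rho^2)/d\rho=2/\rho^3+2\eta/(R\rho^2)$. Integrating from 1 to $R$ gives $t^2=R^6q^2+(R-1)(R+1+2\eta)$ in the vacuum, that is

$$\boxed{\;C^2=R^6\,\frac{B^4}{A^2}+(R-1)(R+1+2\eta)\,\epsilon^2B^2\;}\tag{2.19}$$

By Eq. (2.4), this is an exact relation between the mass, the mixing and the overshoot. At fixed $f$ and $\eta$, it assigns exactly one $R>1$ to each point $(m_\phi,\theta)$.

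The two lower edges of the band in Ref. [6] are its limiting cases. For small $m_\phi/m_h$, $s_\theta$ and $\eta$, it reduces to $m_\phi^2\simeq\sqrt{R^2-1}\,\epsilon\,m_h^2s_\theta$ if the second term dominates. This is their edge $s_\theta\simeq m_\phi^2f/(\lambda v^3)$ with $R\simeq1.4$. If the first term dominates, it gives $m_\phi^2\simeq(R^3-1)m_h^2s_\theta^2$, which is their edge $s_\theta\approx m_\phi/v$ with $R\simeq1.7$. The benchmark $R\le2$ includes both.

**General phase and amplitude.** For $\kappa>0$, we use $|k|\le K$ and $q\le t$ in the second equation of (2.18). It shows that $\rho^2(q+K/2)$ is non-decreasing, so $q_1\le R^2q+K(R^2-1)/2$, with $q$ taken in the vacuum.

The first equation gives $\rho\,dt/d\rho\le t+2K+Z/t$, where $Z=(1+\eta)/(1-\kappa)$. Compare this with

$$\tilde t=\rho\,q_1+2K(\rho-1)+\sqrt{Z(\rho^2-1)} .$$

This function equals $t$ at $\rho=1$ and obeys

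$$\rho\,\frac{d\tilde t}{d\rho}=\tilde t+2K+\frac{Z}{\sqrt{Z(\rho^2-1)}}>\tilde t+2K+\frac Z{\tilde t}.$$

Hence $t\le\tilde t$. In the vacuum this gives $t\le R^3q+J$, where

$$J=K(R-1)\left[\tfrac12R(R+1)+2\right]+\sqrt{Z(R^2-1)} .$$

We multiply by $\epsilon AB$ and use $AC-B^2=m_h^2m_\phi^2$. With $y=m_\phi^2/m_h^2$, $A\le m_h^2$ and $B\le(1-y)m_h^2s_\theta$, we obtain

$$y\le(R^3-1)(1-y)^2s_\theta^2+J\epsilon\,(1-y)\,s_\theta . \tag{2.20}$$

This lower limit on the mixing holds for all $m_\phi<m_h$.

## 3 Status of experimental probes

The partial width is $\Gamma(h\to\phi\phi)=c_{h\phi\phi}^2\beta/(8\pi m_h)$ with $\beta=\sqrt{1-4m_\phi^2/m_h^2}$ [6]. The SM width $\Gamma_h^{\rm SM}=4.1$ MeV is scaled by $c_\theta^2$. The branching ratio BR of $h\to\phi\phi$ therefore obeys

$$\frac{\rm BR}{1-{\rm BR}}=\frac{\beta\,G^2}{Q^2},\qquad Q\equiv\sqrt{8\pi m_hv^2\,\Gamma_h^{\rm SM}}=883\ {\rm GeV}^2 . \tag{3.1}$$

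Following Ref. [4], we treat this decay as untagged. All tagged Higgs rates then share the signal strength $\mu=c_\theta^2(1-{\rm BR})$, whatever the lifetime of $\phi$ is.

A limit $\mu\ge1-d$ gives $s_\theta^2\le d$ and $\beta G^2\le Q^2(d-s_\theta^2)/(1-d)$. For $d\le1/6$ we have $d-s_\theta^2\le d(1-3s_\theta^2)^2$. Eq. (2.11) thus implies, for $m_\phi<m_h/2$ and $d\le1/7$,

$$\boxed{\;\big(m_\phi^2-Y_{\max}\big)\sqrt\beta\le X\equiv Q\sqrt{\frac d{1-d}}\;}\tag{3.2}$$

where $Y_{\max}$ is the maximum of $Y$ over the allowed mixing angles. The logarithm of the left-hand side is concave in $m_\phi^2$, so the excluded masses form an interval. For all values of $X$ and $Y_{\max}$ below, this interval extends to within 10 MeV of $m_h/2$.

For sinusoidal barriers we take $f\ge1$ TeV, as in Refs. [4–6], and $\eta\le0.1$, which means $\sqrt r\,\Lambda\ge550$ GeV. For $\kappa\le0.9$ this gives $\omega<0.17$. For arbitrary shapes we take $T_*=1$ GeV. Then Eq. (2.12) is maximal at $s_\theta\simeq0.078$.

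ATLAS measures $\mu=0.990^{+0.053}_{-0.051}$ [11], so $\mu\ge0.888$ at two standard deviations. The resulting limits are in the first row of Tab. 1. They hold at every mixing angle. Present data thus exclude masses from 22.7 GeV to the pair threshold for all sinusoidal barriers with $\kappa\le0.9$, and from 27.3 GeV for arbitrary shapes.

| Input | $X$ [GeV²] | $\kappa=0$ | $\kappa\le1/\sqrt2$ | $\kappa\le0.9$ | any shape |
|---|---|---|---|---|---|
| LHC, $\mu\ge0.888$ | 314 | 17.9 | 19.0 | 22.7 | 27.3 |
| HL-LHC, $\mu\ge0.96$ | 180 | 13.5 | 15.0 | 19.3 | 24.5 |
| FCCee, $\mu\ge0.9936$ | 70.9 | 8.4 | 10.6 | 16.2 | 22.1 |
| FCCee and TeraZ | 70.9 | 8.4 | 9.0 | 9.5 | 14.5 |
| FCCee, TeraZ and prompt $4\tau$ | 34.2 | 5.9 | 6.6 | 7.3 | – |
| $Y_{\max}$ [GeV²], any mixing | | 0 | 41 | 189 | 415 |
| $Y_{\max}$ [GeV²], $s_\theta\le5\times10^{-3}$ | | 0 | 9.0 | 19.3 | 139 |

**Table 1.** Lower end, in GeV, of the excluded or testable mass interval, from Eq. (3.2). The last two rows list the values of $Y_{\max}$ that enter it. The first three rows use no direct limit on the mixing.

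## 4 Prospects for colliders

We now insert published sensitivities into the bounds of Sect. 2. No new detector study is involved, and the projections inherit the assumptions of those references.

### 4.1 Precision probes

The HL-LHC is expected to limit untagged decays to 4% [6, 12], which we use as $\mu\ge0.96$. For the FCCee we adopt the estimate $\mu\ge0.9936$ of Ref. [4]. The results are in the second and third rows of Tab. 1.

The column $\kappa=0$ is the case treated in earlier work. There, the step from 12 GeV in Ref. [4] to 8.4 GeV reflects the normalization of the width, for which we follow Ref. [6]. The other columns are new.

They show that Higgs measurements alone saturate. Even for $X\to0$, masses below $\sqrt{Y_{\max}}$ are not excluded by Eq. (3.2). For sinusoidal barriers the example of Sect. 2.4 shows that this is a real gap: it has $\mu=c_\theta^2=0.9964$ and passes the FCCee limit.

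### 4.2 Direct probes

The gap is closed by $Z$ decays, since $Y$ vanishes with the mixing. In this subsection we assume that $\phi$ decays through its mixing with the Higgs.

The LEP search for $Z\to Z^*\phi$ gives $s_\theta^2\lesssim10^{-2}$ [13]. Ref. [4] rescales it by $\sqrt{4.4\times10^6/10^{12}}$ for a TeraZ run, which gives $s_\theta^2\lesssim2\times10^{-5}$. We use $s_\theta\le5\times10^{-3}$. This input is needed only below 23 GeV, because heavier relaxions are covered by the third row of Tab. 1. Ref. [14] finds a considerably better sensitivity in the $b\bar b$ channel.

For $\kappa\le0.9$ and $m_\phi\ge5$ GeV, Eq. (2.17) places the whole blind spot at $s_\theta\ge6.3\times10^{-3}$, inside this reach. The combined limits are in the fourth row of Tab. 1. For sinusoidal barriers they lie between 8.4 and 9.5 GeV, so most of the model dependence disappears.

The remaining masses can be probed in $h\to\phi\phi\to4\tau$. For prompt decays and $5\ {\rm GeV}<m_\phi<10$ GeV, Ref. [15] projects a limit of about $1.3\times10^{-4}$ on this branching ratio with $5\ {\rm ab}^{-1}$ at 240 GeV. In this mass range the main channels are $\tau\tau$ and $c\bar c$, in the approximate ratio $m_\tau^2:3m_c^2$. We accordingly assume ${\rm BR}(\phi\to\tau\tau)\ge0.3$, which gives ${\rm BR}\le1.5\times10^{-3}$.

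Eqs. (2.11) and (3.1) then lead to Eq. (3.2) with $X=Q\sqrt{{\rm BR}/(1-{\rm BR})}$, up to a negligible factor $(1-3s_\theta^2)^{-1}$. This gives the fifth row. For a long-lived relaxion, the limits from displaced searches [6] can be inserted in the same way.

### 4.3 Comparison and masses above the pair threshold

Above $m_h/2$ the pair decay is closed, and Eq. (2.20) takes over for sinusoidal barriers. For $R\le2$ and $\kappa\le0,\ 1/\sqrt2,\ 0.9$, we have $J\le1.82,\ 8.36,\ 16.1$. Any mass between 62.4 GeV and $m_h$ then requires

$$s_\theta^2>0.053,\qquad 0.029,\qquad 0.015 , \tag{4.1}$$

respectively. Since $s_\theta^2\le1-\mu$, the HL-LHC covers the first case and the FCCee covers all three. For $\kappa=0$ and $R\le1.6$ the requirement is $s_\theta^2>0.118$, which present data already exclude.

Together with Tab. 1, the FCCee and TeraZ thus test every mass from 9.5 GeV to $m_h$ for $\kappa\le0.9$ and $R\le2$. For $\kappa=0$ and $R\le2$, inserting $s_\theta\le5\times10^{-3}$ in Eq. (2.20) gives $m_\phi\le4.5$ GeV. In that case the entire range from 5 GeV to $m_h$ is covered.

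Two effects beyond Eq. (2.1) enter as additive shifts of $G$. Rescaling $V_{hhh}$ by a factor $\kappa_\lambda$ shifts it by $\frac32(\kappa_\lambda-1)As_\theta^2$, which is irrelevant at the TeraZ sensitivity. An operator $C_H(\partial\phi)^2H^\dagger H/f^2$ shifts it by $C_Hv^2(m_h^2-2m_\phi^2)/(2f^2)$ at small mixing. This is at most about $3\ {\rm GeV}^2$ for $C_H=1/(16\pi^2)$ and $f\ge1$ TeV. A coefficient of order one would have to be included explicitly.

## 5 Conclusion

We have derived collider bounds on the relaxion from the absence of minima in the electroweak-symmetric phase. They apply at tree level to backreactions that are linear in $H^\dagger H$. The allowed ranges of the triple coupling are optimal among local minima of such potentials. We have not addressed which of these minima a given cosmology selects.

Our main findings are:

- The triple coupling is not fixed by the mass and the mixing. It fills the interval (2.15) for sinusoidal barriers and the interval (2.10) for arbitrary shapes. It can vanish at masses that earlier projections for $h\to\phi\phi$ count as covered.
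- The mass is nevertheless bounded by the triple coupling and the mixing together, Eq. (2.11). For $f\ge1$ TeV, $\eta\le0.1$ and $\kappa\le0.9$, present data exclude masses from 23 GeV to the pair threshold. The FCCee with TeraZ reaches 9.5 GeV, or 7.3 GeV with prompt $4\tau$ decays.
- For barriers of any shape with cubic couplings below 1 GeV, the present and future limits are 27 and 14.5 GeV, however closely the Higgs-independent force approaches zero.
- The estimated lower edges of the relaxion band are limits of one exact relation, Eq. (2.19). Its generalization (2.20) extends the coverage of lepton colliders up to $m_h$ for an overshoot $R\le2$.
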